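# EFT analysis of New Physics at COHERENT with massive neutrinos and lepton-number violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the tree-level event rate of COHERENT-like experiments in the low-energy effective field theory with any number of Dirac or Majorana neutrinos of arbitrary mass. Lepton-number conserving and violating operators are included simultaneously in pion decay, muon decay and coherent detection. The most general previous result assumed massless neutrinos and conserved lepton number, and involved twelve generalized nuclear charges. For light neutrinos this form survives lepton-number violation, once the sign of one antineutrino term is corrected. We find the exact range of the charges and show that only eight combinations are measurable at leading order in recoil. We also determine which signals of non-standard production require lepton-number violation. Finally, a sum rule turns a published fit into a bound on sterile-neutrino emission that holds with all muon-decay coefficients free.

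## 1 Introduction

Coherent Elastic Neutrino-Nucleus Scattering (CEνNS) [1] is now measured on several targets with neutrinos from stopped pions and muons [2]. The signal depends on the interactions that produce the neutrinos as well as on those that detect them. An Effective Field Theory (EFT) analysis should therefore treat both together.

This was first done for left-handed neutrinos in Ref. [3]. Bresó-Pla, Cruz-Alzaga, González-Alonso and Prakash then added right-handed Dirac neutrinos, first in muon decay [4] and then in the whole process [5]. Their rate is, to our knowledge, the most general one available. It assumes that lepton number is conserved and neglects the neutrino and electron masses.

These assumptions have been relaxed for parts of the process.

- **Detection.** Lepton-number violation (LNV) is included in Refs. [6, 7], and a massive outgoing fermion in Refs. [8–10], in all cases with Standard Model (SM) fluxes.
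- **Positrons from muon decay.** LNV is treated in Refs. [11, 12], and massive neutrinos in Refs. [13, 14].
- **Neutrinos from muon decay.** Spectra for general lepton-number conserving couplings, with some mass effects, were obtained in Refs. [15, 16]. Heavy neutrinos produced through mixing at spallation sources are studied in Ref. [17].

Here we remove both assumptions from the complete rate. The main new ingredient is the flavor and helicity density matrix of a neutrino from muon decay, which we obtain as a sum of squares for all four-fermion operators and all masses. This form also lets us establish which values the charges of Ref. [5] can take, and which of them can be measured.

Sec. 2 introduces the operators, and Sec. 3 computes the amplitudes. Sec. 4 gives the event rate and studies its limits. Sec. 5 applies the results to published fits, and Sec. 6 concludes.

## 2 EFT framework

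### 2.1 Quark-level EFT

We consider $n$ left-handed neutral fields with masses $m_i\ge0$, written as Majorana spinors $N_i$. A Dirac neutrino is a degenerate pair. Mixing matrices and SM contributions are absorbed in the Wilson coefficients.

The operators that contribute coherently to detection are

$$
\mathcal L\supset-\frac1{v^2}\sum_{q=u,d}\Big\{(\bar q\gamma^\mu q)\,\bar N\gamma_\mu c_V^qP_LN+\tfrac12(\bar qq)\big(\bar Nc_S^qP_LN+\text{h.c.}\big)\Big\}-\tfrac14\big(\bar N\sigma^{\mu\nu}\mu_\nu P_LN\,F_{\mu\nu}+\text{h.c.}\big),\tag{2.1}
$$

with $v=(\sqrt2G_F)^{-1/2}$. The matrix $c_V^q$ is Hermitian, $c_S^q$ is symmetric and $\mu_\nu$ is antisymmetric.

Only axial and pseudoscalar quark currents annihilate a pion, so pion decay is described by

$$
\mathcal L\supset(\bar d\gamma^\mu\gamma_5u)\,\bar N_i\gamma_\mu(\epsilon_iP_L+\epsilon_i'P_R)\mu+(\bar d\gamma_5u)\,\bar N_i(\zeta_iP_R+\zeta_i'P_L)\mu+\text{h.c.}\tag{2.2}
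$$

For muon decay we use the chiral representation and the Lorentz invariants

$$
\langle\psi\phi\rangle=\psi_L^T\varepsilon\phi_L,\qquad[\psi\phi]=\psi_R^T\varepsilon\phi_R,\qquad\varepsilon=i\sigma_2 .
$$

With $\Psi=\mu^C$ the field that annihilates a $\mu^+$, the Lagrangian is

$$
\mathcal L\supset-\frac4{v^2}\Big\{A_{ij}[\Psi N_i]\langle eN_j\rangle+B_{ij}\langle\Psi N_i\rangle\langle eN_j\rangle+\tfrac12C_{ij}\langle\Psi e\rangle[N_iN_j]+\text{mirror}\Big\}+\text{h.c.}\tag{2.3}
$$

Here $C$ is symmetric, and "mirror" means $L\leftrightarrow R$ with independent matrices $A',B',C'$.

This basis is complete. An invariant contains an even number of fields of each chirality, which leaves the three assignments shown when the electron is left-handed. Four fields of equal chirality have two independent contractions, supplied by $B_{ij}$ and $B_{ji}$. We omit the $\mu\to e\gamma$ dipole, as in Ref. [5]. The SM has $A_{e\mu}=1$ in the flavor basis.

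In the interaction basis we label the three active fields by $a$ and the sterile fields $\nu_R^C$ by $s$. Lepton-number conservation allows only the $aa$ and $ss$ blocks of $A$, $A'$ and $c_V^q$, and only the mixed blocks of the other matrices. A Fierz rearrangement then relates our coefficients to those of Ref. [5]. Up to conjugation, transposition and an overall sign for each operator class,

$$
A_{aa}=h^V_{LL},\quad A_{ss}=\tfrac12h^S_{LL},\quad C_{as}=h^V_{LR},\quad B_{as}=\tfrac12h^S_{LR}+h^T_{LR},\quad B_{sa}=2h^T_{LR}.\tag{2.4}
$$

The primed matrices follow from $L\leftrightarrow R$ together with $a\leftrightarrow s$. All remaining blocks are new.

### 2.2 Nucleon-level EFT

The hadronic matching does not depend on the lepton bilinear, so we take it from Ref. [5]. At leading non-relativistic order, only the vector and scalar quark currents and the nuclear electric charge are coherently enhanced. We keep these, with a common form factor $\mathcal F$. For a nucleus of mass $M$ with $N_p$ protons and $N_n$ neutrons, the charge matrices are

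$$
\begin{aligned}
Q_V&=2(2N_p+N_n)c_V^u+2(N_p+2N_n)c_V^d,\qquad Q_F=2N_p\,e\,v\,\mu_\nu,\\
Q_S&=2\sum_q\frac{N_pm_pf_q^p+N_nm_nf_q^n}{m_q}\,c_S^q ,
\end{aligned}\tag{2.5}
$$

where $f_q^{p,n}$ are the nucleon scalar form factors. The overall sign of $Q_F$ is a convention for $e$. We use the kinematics of a spinless nucleus.

## 3 Amplitudes

### 3.1 From the amplitudes to the rate

We divide the mass eigenstates into groups $I$. Within a group, mass differences are kept only in the oscillation phase. Between groups, that phase averages out. At COHERENT the phase averages for $\Delta m^2\gg1\ \text{eV}^2$, while the amplitudes are insensitive to splittings far below an MeV, so the two regimes overlap widely. We assume that neutrinos propagate freely and do not decay over the baseline $L$.

Pions decay isotropically, so the stopped muons are unpolarized on average. The neutrino density matrix therefore commutes with rotations about the line of flight and is diagonal in the helicity $h=\pm$.

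Let $\Phi^S_{Ih}(E)$ be this matrix per decay of $S=\pi,\mu$ and per unit neutrino energy. Let $\Sigma_{Ih}(E,T)$ be the matrix version of $d\sigma/dT$, with $T$ the recoil energy. The factorized rate of Ref. [3] becomes

$$
\frac{dN}{dt\,dT}=\frac{N_T}{4\pi L^2}\sum_SN_S\sum_{I,h}\int dE\;g_S\!\Big(t-\frac{LE}{\kappa}\Big)\,\mathrm{Tr}\big[\Sigma_{Ih}\,U\,\Phi^S_{Ih}\,U^\dagger\big].\tag{3.1}
$$

Here $\kappa=\sqrt{E^2-m_I^2}$ and $U=\mathrm{diag}(e^{-im_k^2L/2\kappa})$. The numbers of targets and decays are $N_T$ and $N_S$, and $g_S$ is the time profile of the decays.

Throughout we use the spinors

$$
u(p)=\begin{pmatrix}\sqrt{p\cdot\sigma}\,\xi\\ \sqrt{p\cdot\bar\sigma}\,\xi\end{pmatrix},\qquad v(p)=\begin{pmatrix}\sqrt{p\cdot\sigma}\,\eta\\-\sqrt{p\cdot\bar\sigma}\,\eta\end{pmatrix},\tag{3.2}
$$

where $\eta$ is the two-spinor opposite to the physical spin. We write $E_\pm=E\pm\kappa$.

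### 3.2 Detection

A neutrino with mass $m$ and momentum $k$ scatters into one with mass $m'$, momentum $k'$ and energy $E'=E-T$. Let $q=k'-k$, so that $q^2=-2MT$, and let $P$ be the sum of the two nuclear momenta. The Majorana Feynman rules give

$$
\mathcal M=-\frac{\mathcal F}{v^2}\,\bar u'\Big[\tfrac12\gamma^\mu P_\mu(Q_VP_L-Q_V^TP_R)+M(Q_SP_L+Q_S^\dagger P_R)+\frac{v}{2q^2}\,i\sigma^{\mu\nu}P_\mu q_\nu(Q_FP_L+Q_F^\dagger P_R)\Big]u .
$$

We use $P=(2M,\mathbf 0)+k-k'$, the Dirac equation, and the Gordon identity

$$
\bar u'\,i\sigma^{\mu\nu}q_\nu P_Lu=\bar u'\big[-(k+k')^\mu P_L+m'\gamma^\mu P_L+m\gamma^\mu P_R\big]u
$$

together with its mirror image. The amplitude reduces to

$$
\mathcal M=-\frac{M\mathcal F}{v^2}\,\bar u'\big[\gamma^0(G_LP_L+G_RP_R)+S_LP_L+S_RP_R\big]u,
$$

with

$$
\begin{aligned}
G_L&=Q_V+\frac v{q^2}(m'Q_F+mQ_F^\dagger),&S_L&=Q_S+\omega Q_F+\frac{mG_R-m'G_L}{2M},\\
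G_R&=-Q_V^T+\frac v{q^2}(mQ_F+m'Q_F^\dagger),&S_R&=Q_S^\dagger+\omega Q_F^\dagger+\frac{mG_L-m'G_R}{2M},\\
\omega&=v\,\frac{2M(2E-T)+m^2-m'^2}{4M^2T}.
\end{aligned}\tag{3.3}
$$

By Eq. (3.2), the spinor product equals the overlap of the two helicity spinors times

$$
D_{h'h}=G_L\sqrt{E'_{-h'}E_{-h}}+G_R\sqrt{E'_{h'}E_h}+S_L\sqrt{E'_{h'}E_{-h}}+S_R\sqrt{E'_{-h'}E_h}.
$$

The rows of $D$ run over the final group $J$ and its columns over $I$. Using $d\sigma/dT=|\mathcal M|^2/(32\pi M\kappa^2)$ we obtain

$$
\Sigma_{Ih}=\frac{M\mathcal F^2}{32\pi v^4\kappa^2}\sum_{J,h'}\frac{1+hh'\cos\theta}2\,D_{h'h}^\dagger D_{h'h},\qquad\cos\theta=\frac{2EE'-2MT-m^2-m'^2}{2\kappa\kappa'}.\tag{3.4}
$$

The sum includes the groups with $E'>m'$ and $|\cos\theta|\le1$.

### 3.3 Production

#### 3.3.1 Pion decay

The hadronic matrix elements are

$$
\langle0|\bar d\gamma^\mu\gamma_5u|\pi^+\rangle=if_\pi p^\mu,\qquad\langle0|\bar d\gamma_5u|\pi^+\rangle=-if_\pi B_\pi,\qquad B_\pi=\frac{m_\pi^2}{m_u+m_d}.
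$$

The amplitude is then $if_\pi\bar u(b_RP_R+b_LP_L)v$, with the flavor vectors

$$
b_R=m_I\epsilon'-m_\mu\epsilon-B_\pi\zeta,\qquad b_L=m_I\epsilon-m_\mu\epsilon'-B_\pi\zeta'.
$$

The neutrino energy is $E_I=(m_\pi^2+m_I^2-m_\mu^2)/2m_\pi$. Writing $l_\pm=m_\pi-E_I\pm\kappa_I$ for the muon, Eq. (3.2) gives

$$
\mathcal P_{Ih}=b_L\sqrt{E_hl_h}-b_R\sqrt{E_{-h}l_{-h}},\qquad\Phi^\pi_{Ih}=\frac{\kappa_I\,\mathcal P_{Ih}\mathcal P_{Ih}^\dagger}{\sum_{J,h'}\kappa_J|\mathcal P_{Jh'}|^2}\,\delta(E-E_I).\tag{3.5}
$$

The denominator, summed over open channels, normalizes the flux to the measured muonic width.

#### 3.3.2 Muon decay

We denote the wave functions of the muon, the positron, the detected neutrino and the other neutrino by $p,e,k,j$. Including both neutrino contractions, Eq. (2.3) gives, up to an overall sign,

$$
\frac{v^2}4\mathcal M=A_{kj}[pk]\langle ej\rangle-A_{jk}[pj]\langle ek\rangle+B_{kj}\langle pk\rangle\langle ej\rangle-B_{jk}\langle pj\rangle\langle ek\rangle-C_{kj}\langle pe\rangle[kj]+\text{mirror}.\tag{3.6}
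$$

As is customary for semileptonic decays [18], we go to the rest frame of the unobserved pair $(e,j)$. Its squared mass is $s=m_\mu^2+m_I^2-2m_\mu E$. The boost is along the line of flight of $k$ and increases its momentum, so $h$ is unchanged.

In this frame $p$ and $k$ move along $z$, and $e$ and $j$ move along $\pm\hat n$. The values of energy $\pm$ momentum are

$$
\begin{aligned}
p_\pm&=\frac{m_\mu(m_\mu-E\pm\kappa)}{\sqrt s},&k_\pm&=\frac{E_\pm(m_\mu-E\pm\kappa)}{\sqrt s},\\
e_\pm&=\frac{s+m_e^2-m_J^2\pm\Delta}{2\sqrt s},&j_\pm&=\frac{s-m_e^2+m_J^2\pm\Delta}{2\sqrt s},
\end{aligned}
$$

where $\Delta^2=[s-(m_e+m_J)^2][s-(m_e-m_J)^2]$.

Let $\xi_\pm$ and $\chi_\pm$ be the spin eigenstates along $z$ and $\hat n$. Each chiral component of each wave function is a number times one such spinor:

| Particle | Two-spinor | Left factor | Right factor |
|---|---|---|---|
| $p$ | $\xi_\sigma$ | $p_L=\sqrt{p_{-\sigma}}$ | $p_R=\sqrt{p_\sigma}$ |
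| $k$ | $\xi_{-h}$ | $k_L=\sqrt{k_h}$ | $k_R=-\sqrt{k_{-h}}$ |
| $e$ | $\chi_r$ | $e_L=\sqrt{e_{-r}}$ | $e_R=-\sqrt{e_r}$ |
| $j$ | $\chi_\tau$ | $j_L=\sqrt{j_\tau}$ | $j_R=-\sqrt{j_{-\tau}}$ |

With $(\xi\chi)=\xi^T\varepsilon\chi$, Eq. (3.6) becomes $\alpha X+\beta Y+\gamma Z$, where

$$
X=(\xi_\sigma\xi_{-h})(\chi_r\chi_\tau),\qquad Y=(\xi_\sigma\chi_\tau)(\chi_r\xi_{-h}),\qquad Z=(\xi_\sigma\chi_r)(\xi_{-h}\chi_\tau),
$$

$$
\begin{aligned}
\alpha&=(A\,p_Rk_R+B\,p_Lk_L)\,e_Lj_L+\text{mirror},\\
\beta&=-(A^Tp_Rj_R+B^Tp_Lj_L)\,e_Lk_L+\text{mirror},\\
\gamma&=-C\,p_Le_Lk_Rj_R+\text{mirror}.
\end{aligned}\tag{3.7}
$$

These matrices have rows in $I$ and columns in $J$. The Schouten identity reads $X=Y+Z$, so the amplitude equals $R_0X+\tfrac12R_1(Y-Z)$ with

$$
R_0=\alpha+\tfrac12(\beta+\gamma),\qquad R_1=\beta-\gamma .\tag{3.8}
$$

All dependence on $\hat n$ now lies in $X$ and $Y-Z$.

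- $X$ involves the spin-0 part of $\chi_r\otimes\chi_\tau$, and $|X|^2=\delta_{\sigma h}\delta_{r,-\tau}$.
- $\tfrac12(Z-Y)$ is the invariant contraction of the spin-1 parts of $\xi_\sigma\otimes\xi_{-h}$ and $\chi_r\otimes\chi_\tau$. Their squared norms are $w_{\sigma,-h}$ and $w_{r\tau}$, where $w=1$ for equal labels and $w=\tfrac12$ otherwise.

By the orthogonality of rotation matrices, the two terms do not interfere after averaging over $\hat n$. For the same reason, $\tfrac14|Y-Z|^2$ averages to $\tfrac13w_{\sigma,-h}w_{r\tau}$.

The flux factor, spin average and phase space give

$$
\frac1{2m_\mu}\cdot\frac12\cdot\frac{\kappa\,dE}{4\pi^2}\cdot\frac{\Delta}{8\pi s}.
$$

Multiplying by $16/v^4$ and dividing by $\Gamma_\mu=m_\mu^5/(384\pi^3v^4)$, we find

$$
\boxed{\;\Phi^\mu_{Ih}=\frac{48\,\kappa}{m_\mu^6\,s}\sum_J\Delta\sum_{\sigma,r,\tau}\Big[\delta_{\sigma h}\delta_{r,-\tau}\,R_0R_0^\dagger+\tfrac13w_{\sigma,-h}w_{r\tau}\,R_1R_1^\dagger\Big]\;}\tag{3.9}
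$$

where $J$ runs over the groups with $\sqrt s>m_e+m_J$. This is a one-particle density, so identical neutrinos need no symmetry factor. The measured lifetime fixes the overall scale of the coefficients through $\sum_{I,h}\int dE\,\mathrm{Tr}\,\Phi^\mu_{Ih}=2$.

As a check, take the SM with massless neutrinos, and set $y=2E/m_\mu$ and $z=m_e^2/m_\mu^2$. For $h=-$ and $h=+$ respectively, Eq. (3.9) gives the spectra in $y$

$$
\frac{12y^2(1-y-z)^2}{1-y},\qquad\frac{2y^2(1-y-z)^2}{(1-y)^3}\big[(1-y)(3-2y)+z(3-y)\big].
$$

These are the known tree-level results [19].

Masses also generate interference terms that are absent in Ref. [5]. For example, for $m_e=m_J=0$ the unprimed spin-0 amplitude is

$$
R_0=\sqrt{s\,m_\mu}\,\Big[B_0\sqrt{E_h}-A\sqrt{E_{-h}}\Big],\qquad B_0\equiv B-\tfrac12B^T .
$$

The $A$–$B$ interference is thus proportional to $\sqrt{E_+E_-}=m_I$.

## 4 Event rate

The general rate is Eq. (3.1) with Eqs. (3.4), (3.5) and (3.9). It holds for arbitrary masses and coefficients, and the only remaining integral is over $E$. The rest of this article studies the limit of Ref. [5], where the neutrino masses, $m_e$ and the oscillation phases are negligible. We keep LNV and arbitrary $n$.

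### 4.1 Light neutrinos

In this limit $k_-=e_-=j_-=0$. The other quantities are $e_+=j_+=p_-=\sqrt s$, $p_+=m_\mu^2/\sqrt s$ and $k_+=yp_+$, with $s=m_\mu^2(1-y)$.

The unprimed operators require $r=-$ and the primed ones $r=+$, so they do not interfere. The unprimed amplitudes that enter Eq. (3.9), in units of $\sqrt{sk_+}$, are

| $h$ | $R_0$ | $R_1$, $\tau=+$ | $R_1$, $\tau=-$ |
|---|---|---|---|
| $-$ | $-A\sqrt{p_-}$ | $0$ | $C\sqrt{p_{-\sigma}}$ |
| $+$ | $B_0\sqrt{p_-}$ | $-B^T\sqrt{p_{-\sigma}}$ | $A^T\sqrt{p_\sigma}$ |

The primed amplitudes follow by reversing all spin labels.

Define the normalized SM shapes $s_e=12y^2(1-y)$ and $s_{\bar\mu}=2y^2(3-2y)$. The spin sums give $s_e$ for the $R_0$ entries, $s_{\bar\mu}$ for the $C$ and $A^T$ entries, and $y^2(3-y)=s_{\bar\mu}-s_e/4$ for the $B^T$ entry. Hence $\Phi_h^\mu\,dE=(s_eH^e_h+s_{\bar\mu}H^{\bar\mu}_h)\,dy$, with

$$
\begin{aligned}
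H^e_-&=AA^\dagger+B_0'B_0'^\dagger-\tfrac14B'^TB'^*,&H^{\bar\mu}_-&=CC^\dagger+A'^TA'^*+B'^TB'^*,\\
H^e_+&=A'A'^\dagger+B_0B_0^\dagger-\tfrac14B^TB^*,&H^{\bar\mu}_+&=C'C'^\dagger+A^TA^*+B^TB^* .
\end{aligned}\tag{4.1}
$$

For pion decay we set $H^\mu_h=\int dE\,\Phi^\pi_h$.

Eq. (3.4) reduces to $\Sigma_h=M\mathcal F^2K_h/(8\pi v^4)$, with

$$
\begin{aligned}
K_-&=f_V\,Q_V^2+f_S\,(Q_S+\omega Q_F)^\dagger(Q_S+\omega Q_F),\\
K_+^T&=f_V\,Q_V^2+f_S\,(Q_S-\omega Q_F)^\dagger(Q_S-\omega Q_F).
\end{aligned}\tag{4.2}
$$

The second line uses $Q_S^T=Q_S$ and $Q_F^T=-Q_F$. The kinematic factors are

$$
f_V=1-\frac TE-\frac{MT}{2E^2},\qquad f_S=\frac{MT}{2E^2},\qquad\omega=\frac{v(2E-T)}{2MT},
$$

and we define $f_{SF}=\omega f_S$ and $f_F=\omega^2f_S$.

With $\mathcal C_S=N_SN_TM\mathcal F^2/(32\pi^2v^4L^2)$, the rate is

$$
\frac{dN^{\rm prompt}}{dT}=\mathcal C_\pi\sum_Xq^\mu_Xf_X,\qquad\frac{dN^{\rm delayed}}{dT}=\mathcal C_\mu\sum_{f=e,\bar\mu}\sum_Xq_X^fI_X^f .\tag{4.3}
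$$

The prompt functions are evaluated at the neutrino energy $E_\pi$ of pion decay, and $I^f_X=\int dy\,s_ff_X$ over the allowed energies. For $X=V,S,F,SF$ the generalized charges are

$$
q_X^f=\mathrm{Tr}\big[(H^f_-+\eta_XH_+^{f\,T})\,K_X\big],\qquad\eta_X=\{+,+,+,-\},\tag{4.4}
$$

$$
K_X=\{Q_V^2,\;Q_S^\dagger Q_S,\;Q_F^\dagger Q_F,\;Q_S^\dagger Q_F+Q_F^\dagger Q_S\}.
$$

They are the quantities called $(\widetilde Q^f_X)^2$ in Ref. [5]. LNV changes their dependence on the Wilson coefficients but adds no new spectral shape.

### 4.2 Range of the generalized charges

Write $q^f=(q_V^f,q_S^f,q_F^f,q_{SF}^f)$ and consider the convex cone

$$
\mathcal K=\{q:\ q_V,q_S,q_F\ge0,\ \ q_{SF}^2\le4q_Sq_F\}.
$$

For any positive semidefinite $H$, the vector $\mathrm{Tr}[HK_X]$ lies in $\mathcal K$ by the Cauchy–Schwarz inequality. It stays in $\mathcal K$ if the sign of its last entry is reversed. By Eqs. (3.5) and (4.1), the matrices $H_h^\mu$, $H_h^{\bar\mu}$ and $H^e_h+\tfrac14H^{\bar\mu}_h$ are positive semidefinite. Therefore

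$$
q^\mu\in\mathcal K,\qquad q^{\bar\mu}\in\mathcal K,\qquad q^e+\tfrac14q^{\bar\mu}\in\mathcal K .\tag{4.5}
$$

For a given target these conditions are also sufficient. Take three active fields $a_i$ and three sterile fields $s_i$. Let the pion emit $a_3$, and let the only muon-decay coefficients be

$$
B_{a_1s_1}=\frac1{\sqrt2},\qquad B_{s_2a_2}=2B_{a_2s_2}=\sqrt{\frac23}.\tag{4.6}
$$

This choice is correctly normalized. It gives $(H^e_+,H^{\bar\mu}_+)=(\tfrac12,0)$ for $a_1$ and $(-\tfrac16,\tfrac23)$ for $a_2$, with no off-diagonal active entries.

Now take $Q_V$ diagonal and zero on the sterile fields. Let $Q_S$ and $Q_F$ connect each $a_i$ only to $s_3$, which is never produced. Each $a_i$ then has one real and two complex couplings of its own, which realize an arbitrary vector $u_i\in\mathcal K$. The charges are

$$
q^\mu=u_3,\qquad q^{\bar\mu}=\tfrac23u_2,\qquad q^e+\tfrac14q^{\bar\mu}=\tfrac12u_1 .
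$$

Thus **Eq. (4.5) is the exact range of the twelve charges.** The construction conserves lepton number. For light neutrinos, CEνNS spectra on one target therefore cannot establish LNV unless the couplings are restricted by other information.

### 4.3 Measurable combinations

We now work at leading order in $m_\mu/M$, and set $u^2=2MT/m_\mu^2$ and $\xi=v/m_\mu$. Then

$$
f_V=1-\frac{u^2}{y^2},\qquad f_S=\frac{u^2}{y^2},\qquad f_{SF}=\frac\xi y,\qquad f_F=\frac{\xi^2}{u^2}.
$$

For prompt events, $f_{SF}=(v/2E_\pi)(f_V+f_S)$. The delayed functions, listed in App. A, obey three identities:

$$
I_V^{\bar\mu}=I_V^e+\tfrac13I_S^e,\qquad I^e_{SF}=\xi\,(2I_V^e+I_S^e),\qquad I^{\bar\mu}_{SF}=\xi\,\big(\tfrac53I_V^e+\tfrac12I_S^e+I_S^{\bar\mu}\big).\tag{4.7}
$$

The remaining three prompt and five delayed functions are linearly independent. **The time and recoil distribution therefore determines exactly eight combinations of the charges:**

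$$
\begin{gathered}
q_V^\mu+\frac{v}{2E_\pi}q^\mu_{SF},\qquad q_S^\mu+\frac v{2E_\pi}q^\mu_{SF},\qquad q_F^\mu,\qquad q_F^e,\qquad q_F^{\bar\mu},\qquad q_S^{\bar\mu}+\xi q_{SF}^{\bar\mu},\\
q_V^e+q_V^{\bar\mu}+\xi\big(2q^e_{SF}+\tfrac53q^{\bar\mu}_{SF}\big),\qquad q_S^e+\tfrac13q_V^{\bar\mu}+\xi\big(q^e_{SF}+\tfrac12q^{\bar\mu}_{SF}\big).
\end{gathered}\tag{4.8}
$$

Suppose that all eight take their SM values. Then every $q_F^f$ vanishes, and Eq. (4.5) forces every $q_{SF}^f$ to vanish too. It follows that $q_S^\mu=q_S^{\bar\mu}=0$ and $q_V^\mu=Q_{\rm SM}^2$, where $Q_{\rm SM}$ is the SM weak charge. The last two combinations, together with $q_S^e\ge0$ and $q_V^{\bar\mu}\ge0$, leave precisely the segment

$$
(q_V^e,\;q_V^{\bar\mu},\;q_S^e)=Q_{\rm SM}^2\,\big(1+\delta,\;1-\delta,\;\tfrac13\delta\big),\qquad0\le\delta\le1 .\tag{4.9}
$$

This segment is realized by SM pion decay and

$$
A_{e\mu}=\sqrt{1-\delta},\quad A_{e\tau}=\sqrt\delta,\quad Q_V=Q_{\rm SM}\,\mathrm{diag}(\sqrt{1+\delta},1,0),\quad(Q_S)_{se}=Q_{\rm SM}\sqrt{\delta/3}.
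$$

The $u$ and $d$ coefficients allow independent proton and neutron couplings, so these relations can hold for all targets at once.

### 4.4 NP only in detection and comparison with previous works

With SM production, Eq. (4.4) gives $q_X^\mu=(K_X)_{\mu\mu}$, $q_X^e=(K_X)_{ee}$ and $q_X^{\bar\mu}=\eta_X(K_X)_{\mu\mu}$. Our results compare with the literature as follows.

- **Production matrices.** Inserting Eq. (2.4) in Eq. (4.1) reproduces Eq. (3.11) of Ref. [5].
- **Kinematic functions.** Our $f_V$, $f_S$ and $f_{SF}$ agree with Ref. [5]. Our $f_F$ contains an extra recoil term of relative size $T^2/4E^2$.
- **Scalar–dipole interference.** We find $q_{SF}^{\bar\mu}=-q_{SF}^\mu$, whereas Sec. 4.2 of Ref. [5] has a plus sign. The minus sign is required because the scalar bilinear is even under charge conjugation and the dipole is odd. Chang and Liao [9] already noted this sign change. It does not affect the one-at-a-time limits of Ref. [5].
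- **Massive final state.** For $m=0$, Eq. (3.4) gives a scalar term proportional to $2MT+m'^2$ and a scalar–dipole term proportional to $1-T/2E-m'^2/4ME$. Both agree with Eq. (2) of Ref. [9].

### 4.5 NP only in production

SM detection means $Q_V=Q_{\rm SM}\Pi$ and $Q_S=Q_F=0$, with $\Pi$ the projector on the active fields. Then $q_V^f=Q_{\rm SM}^2x_f$, where $x_f=\mathrm{Tr}[\Pi(H_-^f+H_+^{f\,T})]$.

Let $B^\pm=(B\pm B^T)/2$ and $\|A\|^2=\mathrm{Tr}AA^\dagger$. The normalization condition reads

$$
\|A\|^2+\tfrac12\|C\|^2+\tfrac12\|B^+\|^2+\tfrac32\|B^-\|^2+\text{mirror}=1 .\tag{4.10}
$$

This sum, $x_e$ and $x_{\bar\mu}$ are all additive over unordered pairs of neutrino indices. Per unit probability, a decay contributes to $(x_e,x_{\bar\mu})$ as follows.

- **No active neutrino:** $(0,0)$.
- **One active neutrino:** a point with $x_e+x_{\bar\mu}=1$. Positivity restricts it to the segment from $(1,0)$ to $(-\tfrac13,\tfrac43)$. Both ends are reached by the two lepton-number conserving channels of Eq. (4.6).
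- **Two active neutrinos:** $(1,1)$ for $A$, $(0,2)$ for $C$ and $B^+$, and $(\tfrac43,\tfrac23)$ for $B^-$. This follows from Eq. (4.1) and $\|B_0\|^2-\tfrac14\|B\|^2=2\|B^-\|^2$. Only the first point conserves lepton number.

The mirror operators give the same points. Different index pairs and operator types can be populated independently, so the allowed region is the convex hull. With lepton number conserved it is the quadrilateral

$$
x_{\bar\mu}\ge0,\qquad4x_e+x_{\bar\mu}\ge0,\qquad x_e\le1,\qquad x_e+4x_{\bar\mu}\le5 .\tag{4.11}
$$

With LNV it is the strictly larger pentagon

$$
x_{\bar\mu}\ge0,\qquad4x_e+x_{\bar\mu}\ge0,\qquad|2x_e-x_{\bar\mu}|\le2,\qquad x_e+x_{\bar\mu}\le2 .\tag{4.12}
$$

The case in which only $A$ is present deserves separate mention. All positron observables then take their SM values, an instance of the ambiguity found by Langacker and London [11]. Nevertheless,

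$$
x_e=1-\|A_{sa}\|^2-\|A_{ss}\|^2,\qquad x_{\bar\mu}=1-\|A_{as}\|^2-\|A_{ss}\|^2 .
$$

LNV fills the whole unit square, while lepton-number conservation allows only its diagonal.

Finally, positron data fix the total neutrino spectrum. The Michel parameter $\rho$ is defined by the positron spectrum $(1-\tfrac43\rho)s_e+\tfrac43\rho\,s_{\bar\mu}$. The shapes $s_e$ and $s_{\bar\mu}$ have mean $y$ equal to $3/5$ and $7/10$. The three decay products have $\sum y=2$, so their spectra must add up to $s_e+2s_{\bar\mu}$. Defining $x_f^{\rm st}$ like $x_f$ but with $\Pi\to1-\Pi$, we obtain

$$
x_e+x_e^{\rm st}=\tfrac43\rho,\qquad x_{\bar\mu}+x_{\bar\mu}^{\rm st}=2-\tfrac43\rho .\tag{4.13}
$$

## 5 Phenomenological analysis

### 5.1 Experimental input

We perform no new fit. We use the uncorrelated constraints of Sec. 5.2 of Ref. [5], which assume SM pion decay. The CsI and argon data give

$$
0.84x_{\bar\mu}+0.54x_e=1.25\pm0.21,\qquad0.54x_{\bar\mu}-0.84x_e=-4.7\pm2.5,\tag{5.1}
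$$

and the projection for the CENNS-750 detector is

$$
0.81x_{\bar\mu}+0.58x_e=1.39\pm0.04,\qquad0.58x_{\bar\mu}-0.81x_e=-0.23\pm0.49 .\tag{5.2}
$$

We treat the errors as Gaussian and use $\Delta\chi^2=2.71$ for 90% CL limits. We also take $\rho=0.74979(26)$ [20].

### 5.2 Generalized charges

By Eq. (4.7), adding a scalar charge $q_S^e=cQ_{\rm SM}^2$ to the SM is equivalent to setting $x_{\bar\mu}=1+3c$ and $x_e=1-3c$. Eq. (5.2) then gives $c=0\pm0.052$, or $\sqrt{q_S^e}<0.29\,|Q_{\rm SM}|$. The dedicated scalar fit in Table 1 of Ref. [5] gives $0.30\,|Q_{\rm SM}|$, which provides an independent check of the identity.

This limit does not survive when production and detection are both free. By Eq. (4.9), a spectrum in perfect agreement with the SM implies only

$$
\sqrt{q_S^e}\le\frac{|Q_{\rm SM}|}{\sqrt3}\simeq0.58\,|Q_{\rm SM}|,
$$

and this value can be reached. At the order we work, neither more statistics nor more targets improve it. Other information, such as inverse muon decay, is needed.

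### 5.3 Wilson coefficients

Assume SM detection. Eq. (4.13) and the first constraint in Eq. (5.1) give

$$
\mathcal D\equiv0.54\big(x_e^{\rm st}+\tfrac14x^{\rm st}_{\bar\mu}\big)+0.705\,x^{\rm st}_{\bar\mu}=0.13\pm0.21 .
$$

By Eq. (4.1), both terms are sums of squares, so no cancellation is possible. Keeping only the terms that contain $A$,

$$
0.54\|A_{sa}\|^2+0.84\|A_{as}\|^2+1.38\|A_{ss}\|^2\le\mathcal D<0.48\qquad(90\%\ \text{CL}).\tag{5.3}
$$

The mean number of sterile neutrinos per decay, $n_s=x_e^{\rm st}+x_{\bar\mu}^{\rm st}$, similarly obeys $0.54\,n_s\le\mathcal D$. Repeating these steps with Eq. (5.2) gives the projected limits.

| Quantity | Lepton number | Current | Projected |
|---|---|---|---|
| $\Vert A_{sa}\Vert$ | violated | 0.94 | 0.34 |
| $\Vert A_{as}\Vert$ | violated | 0.75 | 0.29 |
| $2\Vert A_{ss}\Vert=\Vert h^S_{LL}\Vert$ | conserved | 1.17 | 0.44 |
| $n_s$ | either | 0.88 | 0.11 |

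These limits hold with every muon-decay coefficient free, for any flavor structure and any number of light sterile fields. The limits on $h^S_{LL}$ in Ref. [5], 1.07 and 0.44, come from a two-parameter fit, so little is lost in the general case. Positron measurements cannot constrain the first two rows, and we know of no earlier CEνNS limit on them. The current values are weak, and under specific flavor assumptions inverse muon decay [21] and KARMEN [22] are more restrictive.

## 6 Conclusions

We have extended the EFT description of COHERENT to any number of Dirac or Majorana neutrinos of arbitrary mass, with lepton-number conserving and violating operators in both production and detection. The rate is given by Eqs. (3.1), (3.4), (3.5) and (3.9).

For light neutrinos, twelve generalized charges still suffice. Their exact range is Eq. (4.5), and the eight combinations in Eq. (4.8) are all that a tree-level fit can extract at leading order in recoil. With SM detection, Eqs. (4.11) and (4.12) identify the signals that require LNV, and Eq. (5.3) bounds sterile emission without any restriction on the muon-decay operators.

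We have not included radiative corrections, spin-dependent nuclear responses or decays in flight, and we have not confronted the massive case with data. That analysis requires the binned likelihoods, in which Eq. (3.1) can be used directly.

## A Kinematic functions

At leading order in recoil, $I_X^f=\int_u^1dy\,s_ff_X$ gives

| $X$ | $I_X^e$ | $I_X^{\bar\mu}$ |
|---|---|---|
| $V$ | $1-6u^2+8u^3-3u^4$ | $1-4u^2+4u^3-u^4$ |
| $S$ | $6u^2-12u^3+6u^4$ | $4u^2-6u^3+2u^4$ |
| $SF$ | $\xi\,(2-6u^2+4u^3)$ | $\xi\,(\tfrac53-3u^2+\tfrac43u^3)$ |
| $F$ | $\xi^2(u^{-2}-4u+3u^2)$ | $\xi^2(u^{-2}-2u+u^2)$ |

Eq. (4.7) follows by comparing coefficients. To see that the remaining five functions are independent, consider a vanishing linear combination. The $u^{-2}$ and $u$ terms eliminate both $I_F^f$. The constant term then eliminates $I_V^e$, and the two $I_S^f$ are not proportional.

The recoil correction to the first identity can be given exactly. Let $u=2E_{\min}/m_\mu$, where $E_{\min}$ is the lowest energy that produces a recoil $T$, and let $d=2T/m_\mu$. Then $f_V=(y-u)(y+u-d)/y^2$ and $f_S=u(u-d)/y^2$, and integration gives

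$$
I_V^{\bar\mu}-I_V^e-\tfrac13I_S^e=\tfrac13\,d\,(1-u)^2(1+2u).
$$

Since $d\le u^2m_\mu/M$, the right-hand side is below $0.043\,m_\mu/M$, or about $1.2\times10^{-4}$ for argon. This is to be compared with $I_V^f=1$ at $T=0$.
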